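\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Sy{\mathbb S}
\def\T{\mathbb T}
\def\Ac{\mathcal A}
\def\Bc{\mathcal B}
\def\Ec{\mathcal E}
\def\Nc{\mathcal N}
\def\Oc{\mathcal O}
\def\Xc{\mathcal X}
\def\Zc{\mathcal Z}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\bx{\mathbf x}
\def\bw{\mathbf w}
\def\bp{\mathbf p}
\def\bX{\mathbf X}
\def\bY{\mathbf Y}

\begin{document}

\title{Approximation of degenerate Isaacs equations\\ with an order independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

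\begin{abstract}
We construct a deterministic adaptive scheme for the Isaacs equations of stochastic differential games in $\R^d$ with Lipschitz data. Neither convexity of the Hamiltonian nor ellipticity of the diffusion is assumed. The scheme reaches accuracy $\eps$ in at most $(Cd/\eps)^{cd}$ operations, where $c$ is an absolute constant, so that its order of convergence does not depend on the dimension. The exponent is optimal up to the value of $c$. The scheme is a constructive version of the comparison principle: it tightens an upper and a lower bound on the solution, and each improvement comes from a problem of the same kind in at most a quarter of the variables. As a special case, we approximate the minimal solution of a BSDE with nonpositive jumps for an arbitrary Lipschitz generator.
\end{abstract}

\section{Introduction}

We are interested in computing the viscosity solution of the fully nonlinear equation
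\begin{equation}\label{isaacs}
\left\{
\begin{array}{rcll}
\partial_tV+H(x,V,D_xV,D_x^2V)&=&0&\text{ on }[0,T)\times\R^d,\\
V(T,\cdot)&=&g&\text{ on }\R^d,
\end{array}\right.
\end{equation}
with a Hamiltonian of Isaacs type,
\[
H(x,y,p,X)=\sup_{a\in A}\inf_{a'\in A'}\Big[b(x,a,a')\cdot p+\tfrac12\tr\big(\sigma\sigma^\top(x,a,a')X\big)+f\big(x,a,a',y,\sigma^\top(x,a,a')p\big)\Big].
\]
The function $V$ is the lower value of a zero-sum game in which two players control the diffusion
\[
dX_t=b(X_t,\alpha_t,\alpha'_t)\,dt+\sigma(X_t,\alpha_t,\alpha'_t)\,dW_t,
\]
and the payoff solves a backward stochastic differential equation (BSDE) with generator $f$ and terminal value $g(X_T)$, see \cite{FS,BL}. The data are only Lipschitz, and $\sigma$ may degenerate arbitrarily.

When $A'$ is a single point, \eqref{isaacs} is the generalized HJB equation that Kharroubi and Pham \cite{KP} represent by a BSDE with nonpositive jumps. Kharroubi, Langren\'e and Pham \cite{KLP} discretize this BSDE and obtain the rate $1/10$ in the time step without ellipticity, provided that the data are bounded and that $f$ is convex in $y$ and independent of its last argument. Convexity is needed because their proof uses the method of Krylov \cite{K00} and Barles and Jakobsen \cite{BJ}, in which a mollified supersolution must remain a supersolution. The later improvement \cite{JPR} of the rate for piecewise constant policies has the same basis.

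Without convexity, monotone schemes still converge \cite{BS}, as do the game of Kohn and Serfaty \cite{KS} and certain nonmonotone schemes \cite{BC}. Error bounds have been published for one space dimension \cite{J04}, for obstacle problems and related special structures \cite{J06,BMZ}, for nonlocal equations of order less than two \cite{BCJ}, and for uniformly elliptic or parabolic equations \cite{CS,K15,Tu}. In the last case, opened by Caffarelli and Souganidis, the exponent comes from regularity theory and depends on the dimension and on the ellipticity constants. The general degenerate case is a long-standing problem, see the introduction of \cite{BCJ}. We know of no published method that solves \eqref{isaacs} at a cost polynomial in the inverse accuracy, even for $d=2$.

In this paper we determine the complexity of \eqref{isaacs} up to an absolute constant in the exponent. Our main result, Theorem \ref{main}, gives an approximation $\hat V$ with
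\begin{equation}\label{result}
|\hat V(t,x)-V(t,x)|\le\eps(1+|x|^2)\qquad\text{at a cost of at most }\ (Cd/\eps)^{cd}.
\end{equation}
Here $c$ is an absolute constant, $C$ depends only on $T$ and on the Lipschitz bounds, and the cost counts all arithmetic operations as well as the evaluations of $H$ and $g$. With $N$ operations the error is thus $O(N^{-1/(cd)})$, as for a grid method whose order is the same in every dimension. Already for deterministic control problems, any method needs of the order of $(6\eps)^{-d}$ evaluations. In this sense degenerate games have the same order of complexity as control problems.

The scheme does not discretize the operator. It keeps two functions of $\bx=(t,x)$,
\begin{equation}\label{scheme}
u(\bx)=\max_{w}\Big[u_w-\frac{|\bx-w|^2}{2\eta}\Big],\qquad
v(\bx)=\min_{w}\Big[v_w+\frac{|\bx-w|^2}{2\eta}\Big],
\end{equation}
where $w$ runs over a grid. The first bounds a strict subsolution from above, and the second bounds a strict supersolution from below. While $\max(u-v)>\eta$, we zoom in at a maximum point and certify that one of the $u_w$ can be lowered or one of the $v_w$ raised.

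The certificate is the heart of the matter. We show that, after translations and up to affine functions, $u$ and $v$ are almost separated by a \emph{cylindrical} test function: a quadratic form plus a function of at most a quarter of the variables. This holds on a ball whose radius is a fixed power of $\eta$, whatever the dimension. To find the test function, we join $v$ to $u$ by a family of solutions of an auxiliary semilinear equation. For two neighbouring members of the family, the maximum of their translated and tilted difference is an almost convex function of the translation and the tilt. A measure estimate of the type introduced by Jensen \cite{Je} then shows that this function is almost affine in many directions. It remains to decide whether the cylindrical function lies above subsolutions or below supersolutions, and the scheme does this by calling itself in the remaining variables. One level of recursion replaces the accuracy by its cube and divides the dimension by four. The exponents of the successive costs therefore form a geometric series of ratio $3/4$, which gives \eqref{result}.

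The result is of a theoretical nature. The constant $c$ given by the proof is very large, we have not tried to reduce it, and its best value remains open. We also make no claim here about the rate of classical monotone schemes.

Section 2 contains the assumptions and the conventions on costs. Cylindrical test functions are constructed in Section 3. Section 4 defines the recursive scheme and bounds its cost. In Section 5 we apply it to \eqref{isaacs} and to BSDEs with nonpositive jumps, and prove the lower bound.

\section{The Isaacs equation and the cost of a scheme}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $B_R$ for the closed ball of radius $R$ centred at the origin, and $\Sy^n$ for the symmetric $n\times n$ matrices. Increments are denoted by
\[
\phi^x(h):=\phi(x+h)-\phi(x).
\]
The sets $A$ and $A'$ are compact metric spaces. The functions $b$, $\sigma$, $f$ are continuous, with values in $\R^d$, $\R^{d\times d}$ and $\R$. We assume that there is $L\ge1$ such that, for all values of the arguments:

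\medskip
\noindent\textbf{(H1)} $|b(0,a,a')|+|\sigma(0,a,a')|\le L$, and
\[
|b(x,a,a')-b(x',a,a')|+|\sigma(x,a,a')-\sigma(x',a,a')|\le L|x-x'|.
\]
\noindent\textbf{(H2)} $|f(0,a,a',0,0)|+|g(0)|\le L$, and
\[
|f(x,a,a',y,z)-f(x',a,a',y',z')|+|g(x)-g(x')|\le L\big(|x-x'|+|y-y'|+|z-z'|\big).
\]

It is convenient to pose \eqref{isaacs} on the time interval $[-1,T]$. Buckdahn and Li \cite{BL} prove that under (H1)--(H2) it has a unique continuous viscosity solution $V$ with linear growth, and that
\begin{equation}\label{regV}
|V(t,x)-V(t',x')|\le L_V\big(|x-x'|+(1+|x|)|t-t'|^{1/2}\big).
\end{equation}
The constant $L_V$ comes from the usual $L^2$ estimates for SDEs and BSDEs, and depends only on $L$ and $T$. We enlarge $L$ so that $L\ge L_V$.

We compute with real numbers. An arithmetic operation, a comparison, an elementary function and an evaluation of a function given as input each cost one unit.

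Sections 3 and 4 take place in $\R^n$ and involve a parameter $\eta$. We call $\eta$ \emph{small} if $0<\eta\le(n+2)^{-c_*}$, where $c_*$ is a sufficiently large absolute constant. \emph{The constants implied by $O(\cdot)$ are always absolute.} A quantity is \emph{moderate} if it is bounded by $\eta^{-O(1)}$. A ball of moderate radius in dimension $O(n)$ has, for each fixed $m$, an $\eta^m$-net with $\eta^{-O(n)}$ points. Hence a bounded number of nested maxima and minima over such balls, of functions with moderate Lipschitz constants, can be computed within $\eta^m$ at cost $\eta^{-O(n)}$. We refer to this as a \emph{grid search}.

\section{Cylindrical test functions}

Let $n\ge1$. We say that $(u,v)$ is a \emph{normalized pair} if $u+\frac12|x|^2$ is a maximum of finitely many affine functions, $v-\frac12|x|^2$ is a minimum of finitely many affine functions, and
\[
-\tfrac12|x|^2\le u(x)\le v(x)\le\tfrac12|x|^2,\qquad x\in\R^n.
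\]
An evaluation of $u$ or $v$ also returns an active affine piece. By convexity, $u$ and $v$ are $5R$-Lipschitz on $B_R$. This section is devoted to the following result.

\begin{Theorem}\label{cyl}
Let $(u,v)$ be a normalized pair, $\eta$ small, and $r=\eta^{81}$. At cost $\eta^{-O(n)}$ one can compute points $\bar x,\bar y\in B_1$, moderate vectors $p,p'$, a subspace $E$ with $\dim E^\perp\le n/4$, and a moderate matrix $Q\in\Sy^n$ whose quadratic form vanishes on $E^\perp$, such that
\begin{equation}\label{sandwich}
\Big[u^{\bar x}(h)-p\cdot h-\tfrac12Qh\cdot h\Big]-\Big[v^{\bar y}(k)-p'\cdot k-\tfrac12Qk\cdot k\Big]\le7\eta r^2
\end{equation}
for all $h,k\in B_r$ with $h-k\in E$.
\end{Theorem}

\begin{Remark}
The pair $(E,Q)$ depends on about $n^2$ parameters, so it cannot be found by a grid search. The proof produces a list of only $\eta^{-O(n)}$ candidates.
\end{Remark}

Throughout the section we use the parameters
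\[
\lambda=\eta^{-3},\quad\theta=\eta^{52},\quad\rho=\eta\theta/\lambda=\eta^{56},\quad\tau=\eta^{24}\rho=r/\eta,
\]
\[
\nu=(n+1)\theta,\quad\delta=\nu\rho^2=(n+1)\eta^2r^2,\quad\Lambda=\frac{4(n+1)}{\eta r^2},\quad\ell=10\sqrt n.
\]

\subsection{An auxiliary semilinear equation}

For a continuous function $\phi$ on $\R^n$, set
\begin{align*}
d_u[\phi](x)&=\frac1{\eta r^2}\inf_{\bar x\in B_1,\ p\in\R^n}\ \max_{h\in B_r}\big(u^{\bar x}(h)-\phi^x(h)-p\cdot h\big),\\
d_v[\phi](x)&=\frac1{\eta r^2}\inf_{\bar y\in B_1,\ p\in\R^n}\ \max_{h\in B_r}\big(\phi^x(h)-v^{\bar y}(h)-p\cdot h\big).
\end{align*}
Thus $d_u$ is small where a translated and tilted piece of $u$ fits below $\phi$, and $d_v$ is small where a piece of $v$ fits above $\phi$. Let $\Ac=\min(1,(2-d_u)_+)$ and $\Bc=\min(1,(2-d_v)_+)$, and define
\[
F_s[\phi]=(n+1)\big(\Ac[\phi]-\Bc[\phi]+s\min(\Ac[\phi],\Bc[\phi])\big),\qquad s\in[-1,1].
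\]
The bracket is bounded by $1$, nondecreasing in $\Ac$, nonincreasing in $\Bc$, and $2$-Lipschitz in each. Hence, for any $p\in\R^n$ and $e\ge0$,
\begin{equation}\label{mono}
\phi^x(h)\le\psi^y(h)+p\cdot h+e\ \text{ on }B_r\qquad\Longrightarrow\qquad F_s[\phi](x)\le F_s[\psi](y)+\Lambda e.
\end{equation}
Let $\bar u$ be the $8\mathbb Z^n$-periodic function obtained from $u|_{[-2,2]^n}$ by reflections in the faces of the cube. It is $\ell$-Lipschitz. We consider the equation
\begin{equation}\label{aux}
\lambda(\phi-\bar u)-\Delta\phi=F_s[\phi]\qquad\text{on }\R^n.
\end{equation}

\begin{Lemma}\label{lemaux}
For each $s\in[-1,1]$, equation \eqref{aux} has a periodic $\ell$-Lipschitz solution $\phi_s\in C^2(\R^n)$, which can be computed within any fixed power of $\eta$ at cost $\eta^{-O(n)}$. Moreover,
\begin{equation}\label{growth}
0\le\phi_{s'}-\phi_s\le\frac{(n+1)(s'-s)}\lambda\quad\text{for }s\le s',\qquad\qquad\phi_1(0)-\phi_{-1}(0)\ge\frac1\lambda.
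\end{equation}
\end{Lemma}

\begin{proof}
\textbf{Step 1.} \emph{Existence.} The operator $R_\kappa=\kappa(\kappa-\Delta)^{-1}$ is given by $R_\kappa\phi(x)=\E[\phi(x+\sqrt{2S/\kappa}\,N)]$, where $S$ is standard exponential and $N$ is an independent standard Gaussian vector. On continuous periodic functions, set
\[
\T_s\phi=\frac1{\lambda+\Lambda}R_{\lambda+\Lambda}\big(\lambda\bar u+\Lambda\phi+F_s[\phi]\big).
\]
If $\phi\le\psi$, then \eqref{mono} with $y=x$ and $e=\psi(x)-\phi(x)$ gives $\Lambda\phi+F_s[\phi]\le\Lambda\psi+F_s[\psi]$. Since $F_s$ ignores additive constants, the map $\phi\mapsto\Lambda\phi+F_s[\phi]$ is $\Lambda$-Lipschitz for the uniform norm. It also commutes with translations. So $\T_s$ is an order preserving contraction with ratio $\Lambda/(\lambda+\Lambda)$, and it preserves the class of $\ell$-Lipschitz functions. Its fixed point $\phi_s$ solves \eqref{aux}, and is $C^2$ by Schauder's theory because $F_s[\phi_s]$ is Lipschitz. The first part of \eqref{growth} follows from $0\le\T_{s'}\phi-\T_s\phi\le(n+1)(s'-s)/(\lambda+\Lambda)$.

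\textbf{Step 2.} \emph{Computation.} If $\phi$ is $\ell$-Lipschitz, only slopes $|p|\le\ell+11$ can give a value below $2$ in the definitions of $d_u$ and $d_v$. So $F_s[\phi](x)$ is computed by a grid search. For the expectation in $R_{\lambda+\Lambda}$, we replace each of the $n+1$ scalar random variables by one with a moderate number of values. This gives approximate values $c_i$ of $\T_s\phi$ at the points $x_i$ of a fine periodic net. The $\ell$-Lipschitz function $\min_i(c_i+\ell|x-x_i|)$ then approximates $\T_s\phi$ within any fixed power of $\eta$. As $(\lambda+\Lambda)/\lambda$ is moderate, a moderate number of iterations from $\bar u$ is enough, and the errors are amplified by a moderate factor.

\textbf{Step 3.} \emph{Values at the origin.} From $\phi_s=R_\lambda(\bar u+F_s[\phi_s]/\lambda)$ we get
\[
|\phi_s-\bar u|\le\ell\sqrt{2n/\lambda}+(n+1)/\lambda\le\eta/2.
\]
Suppose that $u+\frac1{2\lambda}-\eta|\cdot|^2-\phi_1$ has a positive maximum over $B_2$, attained at $x$. The last estimate forces $|x|<1$. By maximality, $u^x(h)\le\phi_1^x(h)+2\eta x\cdot h+\eta r^2$ on $B_r$. Hence $\Ac[\phi_1](x)=1$ and $F_1[\phi_1](x)=n+1$. Since $u+\frac12|\cdot|^2$ is convex, maximality also gives $\Delta\phi_1(x)\ge-n(1+2\eta)$. Then \eqref{aux} yields $\lambda(\phi_1-u)(x)\ge1-2n\eta\ge\frac12$, a contradiction. Therefore $\phi_1(0)\ge\frac1{2\lambda}$.

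In the same way, at a positive maximum of $\phi_{-1}-v+\frac1{2\lambda}-\eta|\cdot|^2$ over $B_2$ we would have $|x|<1$, because $\bar u=u\le v$ on $B_2$. Then $\Bc[\phi_{-1}](x)=1$, $F_{-1}[\phi_{-1}](x)=-(n+1)$, and $\lambda(\phi_{-1}-v)(x)\le\lambda(\phi_{-1}-u)(x)\le-\frac12$, again a contradiction. Therefore $\phi_{-1}(0)\le-\frac1{2\lambda}$.
\end{proof}

Cover $[-1,1]$ by at most $3/\theta$ subintervals $[s,s+\theta]$. By \eqref{growth}, one of them satisfies
\begin{equation}\label{link}
\phi_{s+\theta}(0)-\phi_s(0)\ge\frac\theta{3\lambda}.
\end{equation}
We fix this $s$, and put $w_1=\phi_{s+\theta}-\rho|\cdot|^2$ and $w_2=\phi_s$. For $\xi=(z,p)$ in $\Xc:=B_\rho\times B_\rho$, let
\begin{equation}\label{Psi}
\Psi(\xi)=\max_{m\in\R^n}\big[w_1(m+z/2)-w_2(m-z/2)-p\cdot m\big].
\end{equation}
If $m$ attains the maximum, we call $(x,y)=(m+z/2,m-z/2)$ a \emph{contact pair} for $\xi$. The next lemma explains the choice of \eqref{aux}. At a contact pair, pieces of both $u$ and $v$ are present, and the two Hessians are nearly equal.

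\begin{Lemma}\label{lemcontact}
Every contact pair $(x,y)$ for $\xi\in\Xc$ satisfies $|y|\le1/\eta$, and
\[
d_u[\phi_{s+\theta}](x)<2,\qquad d_v[\phi_s](y)<2,\qquad0\le D^2w_2(y)-D^2w_1(x)\le\nu I.
\]
\end{Lemma}

\begin{proof}
Comparison with $m=-z/2$ and \eqref{link} give
\[
\phi_{s+\theta}(x)-\phi_s(y)\ge\frac\theta{3\lambda}-\ell\rho+\rho(|x|^2-|x|).
\]
The left side is at most $(n+1)\theta/\lambda+\ell\rho$. So $|x|^2-|x|\le(n+1)/\eta+2\ell$, and $|y|\le1/\eta$. The right side is at least $\theta/(4\lambda)$.

The matrix $\Gamma=D^2w_2(y)-D^2w_1(x)$ is nonnegative by maximality. Let $J=F_{s+\theta}[\phi_{s+\theta}](x)-F_s[\phi_s](y)$. Subtracting the equations at $x$ and $y$, we find
\begin{equation}\label{trace}
0\le\tr\Gamma=J-\lambda\big(\phi_{s+\theta}(x)-\phi_s(y)\big)+\lambda\big(\bar u(x)-\bar u(y)\big)+2n\rho\le J-\frac\theta5.
\end{equation}
Maximality also gives $\phi_{s+\theta}^x(h)\le\phi_s^y(h)+(p+2\rho x)\cdot h+\rho r^2$ on $B_r$, and $\Lambda\rho r^2\le\theta/10$. We apply \eqref{mono}, once to $F_s$ and once to $F_{s+\theta}$. Since $F_{s+\theta}-F_s=\nu\min(\Ac,\Bc)$, we obtain
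\[
J\le\nu\,\Ac[\phi_{s+\theta}](x)+\frac\theta{10}\qquad\text{and}\qquad J\le\nu\,\Bc[\phi_s](y)+\frac\theta{10}.
\]
Together with \eqref{trace}, this shows that $\Ac[\phi_{s+\theta}](x)>0$, $\Bc[\phi_s](y)>0$, and $\tr\Gamma\le\nu$.
\end{proof}

\subsection{Flat directions}

For $\xi=(z,p)$ and $\xi'=(z',p')$, let $\omega(\xi,\xi')=\frac12(p\cdot z'-z\cdot p')$. For $\mu\in\R^{2n}$ and $\xi\in\Xc$, define
\begin{equation}\label{defect}
\Ec_\mu(\xi)=\max_{\xi'\in\Xc}\big[\Psi(\xi)-\Psi(\xi')+\mu\cdot(\xi'-\xi)+\omega(\xi,\xi')\big].
\end{equation}

\begin{Lemma}\label{lemconvex}
The function $\Psi+\frac\nu8|z|^2$ is convex on $\Xc$. Moreover, there are $\mu\in\R^{2n}$ with $|\mu|\le2/\eta$ and a compact set $Z\subset B_\rho$ of Lebesgue measure
\begin{equation}\label{measure}
|Z|\ge\Big(\frac{\eta^5}{n+1}\Big)^n|B_\rho|,
\end{equation}
such that every $z\in Z$ satisfies $\Ec_\mu(z,p)\le\delta/2$ for some $p\in B_\rho$.
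\end{Lemma}

\begin{proof}
Fix $\xi\in\Xc$ and a maximizer $m$ in \eqref{Psi}, with contact pair $(x,y)$. The $C^2$ function
\[
\xi'\longmapsto w_1(m+z'/2)-w_2(m-z'/2)-p'\cdot m+\frac\nu8|z'|^2
\]
touches $\Psi+\frac\nu8|z|^2$ from below at $\xi$. By Lemma \ref{lemcontact}, its Hessian at $\xi$ is nonnegative. A continuous function that is touched from below in this way at every point is convex. Indeed, otherwise there is a segment on which, after subtracting the chord and adding a small strictly convex quadratic, the function has an interior maximum, and this is incompatible with the touching.

It follows that the gradient of the touching function at $\xi$ is a subgradient. Since $Dw_1(x)-Dw_2(y)=p$, this gradient equals $\big(Dw_2(y)+\frac p2+\frac\nu4z,\ -y-\frac z2\big)$. With $\mu(y)=(Dw_2(y),-y)$, the subgradient inequality reads
\[
\Psi(\xi')\ge\Psi(\xi)+\mu(y)\cdot(\xi'-\xi)+\omega(\xi,\xi')-\frac\nu8|z'-z|^2.
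\]
So $\Ec_{\mu(y)}(\xi)\le\delta/2$. The point is that $\mu(y)$ depends on $y$ alone.

Let $\Sigma\subset B_{1/\eta}\times B_\rho$ be the compact set of all $(y,z)$ such that $(y+z,y)$ is a contact pair for $(z,p)$, for some $p\in B_\rho$. For fixed $z$, the $C^1$ map $y\mapsto Dw_1(y+z)-Dw_2(y)$ sends the section of $\Sigma$ onto $B_\rho$. Its Jacobian on that section is at most $\nu^n$ in absolute value, by Lemma \ref{lemcontact}. By the area formula, the section has measure at least $\nu^{-n}|B_\rho|$. Fubini's theorem gives $y\in B_{1/\eta}$ for which $Z=\{z:(y,z)\in\Sigma\}$ satisfies
\[
|Z|\ge\frac{|B_\rho|^2}{\nu^n|B_{1/\eta}|}=\Big(\frac{\rho\eta}\nu\Big)^n|B_\rho|.
\]
This is \eqref{measure}, and we take $\mu=\mu(y)$.
\end{proof}

We call a list of points $\xi_i=(z_i,p_i)\in\Xc$, $0\le i\le j$, \emph{thick} if each $z_i$ is at distance at least $\tau$ from the affine hull of the others. Such a list defines a subspace $E=\operatorname{span}\{z_i-z_0\}$ of dimension $j$, and a linear map $P:E\to\R^n$ by $P(z_i-z_0)=p_i-p_0$. Writing $h=h_E+h_\perp$ for the orthogonal decomposition, we define $Q\in\Sy^n$ by
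\[
\tfrac12Qh\cdot h=\tfrac12Ph_E\cdot h_E+Ph_E\cdot h_\perp.
\]
This form vanishes on $E^\perp$. By thickness,
\begin{equation}\label{coord}
\zeta=\sum_{i=1}^jt_i(z_i-z_0)\qquad\Longrightarrow\qquad|t_i|\le|\zeta|/\tau.
\end{equation}
In particular $P$ and $Q$ are moderate.

\begin{Lemma}\label{lemsimplex}
Let $\xi_0,\dots,\xi_j$ be thick, and suppose that $\Ec_\mu(\xi_i)\le\delta$ for all $i$ and one moderate $\mu$. Then there are $\bar x,\bar y\in B_1$ and moderate $p,p'$ such that \eqref{sandwich} holds for this $E$ and $Q$, with $5\eta r^2$ on the right side.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} \emph{The function $\Psi$ is almost affine on the simplex.} Let
\[
l(\xi)=\Psi(\xi_0)+\mu\cdot(\xi-\xi_0)+\omega(\xi_0,\xi).
\]
The bound $\Ec_\mu(\xi_0)\le\delta$ says that $\Psi\ge l-\delta$ on $\Xc$. The bound $\Ec_\mu(\xi_i)\le\delta$, tested at $\xi'=\xi_0$, gives $\Psi(\xi_i)\le l(\xi_i)+\delta$, because $\omega$ is antisymmetric. By the convexity in Lemma \ref{lemconvex},
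\begin{equation}\label{affine}
l-\delta\le\Psi\le l+2\delta\qquad\text{on the convex hull of }\xi_0,\dots,\xi_j.
\end{equation}

\textbf{Step 2.} \emph{The map $P$ is almost symmetric.} Add the brackets in \eqref{defect} along the cycle $\xi_0\to\xi_i\to\xi_{i'}\to\xi_0$, and then along the reversed cycle. This gives $|\omega(\xi_i-\xi_0,\xi_{i'}-\xi_0)|\le3\delta$. By \eqref{coord} and $r=\eta\tau$,
\[
\tfrac12|Ph_E\cdot k_E-Pk_E\cdot h_E|\le3\delta(n\eta)^2\le\delta,\qquad h,k\in B_r.
\]
If $h-k\in E$, then $h_\perp=k_\perp$, and expanding the product gives
\begin{equation}\label{sym}
P(h-k)\cdot\frac{h+k}2\le\tfrac12Qh\cdot h-\tfrac12Qk\cdot k+\delta.
\end{equation}

\textbf{Step 3.} \emph{Conclusion.} Let $\xi_*=(z_*,p_*)$ be the barycentre of the $\xi_i$, and $(x,y)$ a contact pair for $\xi_*$, with midpoint $m$. Take $h,k\in B_r$ with $\zeta=h-k\in E$. The coordinates of $\zeta$ in \eqref{coord} are at most $2\eta$, so $\xi_*+(\zeta,P\zeta)$ lies in the simplex. By \eqref{Psi} and \eqref{affine},
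\[
w_1(x+h)-w_2(y+k)-(p_*+P\zeta)\cdot\Big(m+\frac{h+k}2\Big)\le\Psi(\xi_*)+Dl\cdot(\zeta,P\zeta)+3\delta.
\]
Now $\Psi(\xi_*)=w_1(x)-w_2(y)-p_*\cdot m$. Using \eqref{sym} and collecting the linear terms, we get moderate vectors $q,q'$, independent of $h$ and $k$, such that
\[
\phi_{s+\theta}^x(h)-\phi_s^y(k)\le q\cdot h-q'\cdot k+\tfrac12Qh\cdot h-\tfrac12Qk\cdot k+4\delta+\rho r^2.
\]
By Lemma \ref{lemcontact}, there are $\bar x,\bar y\in B_1$ and $q_1,q_2\in B_{\ell+11}$ such that, on $B_r$,
\[
u^{\bar x}(h)\le\phi_{s+\theta}^x(h)+q_1\cdot h+2\eta r^2,\qquad\phi_s^y(k)\le v^{\bar y}(k)+q_2\cdot k+2\eta r^2.
\]
We add the three inequalities and note that $4\delta+\rho r^2\le\eta r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyl}]
We run through the intervals $[s,s+\theta]$ of the cover, and through a fine net of vectors $\mu$ with $|\mu|\le2/\eta$. For each of these $\eta^{-O(n)}$ choices we do the following.

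\textbf{1.} Define $\Psi$ by \eqref{Psi} with $m$ restricted to $B_{2/\eta}$. When \eqref{link} holds, the restriction has no effect, by Lemma \ref{lemcontact}. The function $\Ec_\mu(\xi)$ has a moderate Lipschitz constant in $(\mu,\xi)$. By Lemma \ref{lemaux} and a grid search, we compute it within $\delta/8$ on a fine net of $\Xc$. Let $\Zc$ be the set of net points where the computed value is at most $7\delta/8$. Then $\Ec_\mu\le\delta$ on $\Zc$. If $\Zc$ is empty, we pass to the next choice.

\textbf{2.} We extract a thick list from $\Zc$ by the volume argument used for barycentric spanners \cite{AK}. Distances and volumes refer to the $z$-components. Start from one point. Insert any point of $\Zc$ at distance at least $2\tau$ from the affine hull of the list, and delete any listed point at distance less than $\tau$ from the affine hull of the others. For a list of $j+1$ points, consider $j!\,\tau^{-j}$ times the $j$-dimensional volume of its simplex. This quantity starts at $1$, at least doubles at each insertion, increases at each deletion, and never exceeds $(2\rho/\tau)^n$. So the process stops after $O(n\log(1/\eta))$ moves. The final list is thick, and all of $\Zc$ lies within $2\tau$ of its affine hull. If $n-j>n/4$, we pass to the next choice.

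\textbf{3.} With the resulting $E$ and $Q$, we run through a fine net of $(\bar x,\bar y,p,p')$ in the range given by Lemma \ref{lemsimplex}. We compute the maximum of the left side of \eqref{sandwich} within $\eta r^2/2$, and stop if the result is at most $\frac{13}2\eta r^2$.

The total cost is $\eta^{-O(n)}$, and any output satisfies \eqref{sandwich}. It remains to see that there is an output. Take $s$ as in \eqref{link}, and the net point $\mu$ closest to the vector of Lemma \ref{lemconvex}. If the nets are fine enough, every $z\in Z$ is within $\tau$ of the $z$-component of a point of $\Zc$. So $Z$ lies within $3\tau$ of a $j$-dimensional affine subspace, and $|Z|\le(2\rho)^j(6\tau)^{n-j}$. Since $|B_\rho|\ge(2\rho/\sqrt n)^n$, \eqref{measure} gives
\[
(3\eta^{24})^{n-j}\ge\Big(\frac{\eta^5}{(n+1)\sqrt n}\Big)^n\ge(3\eta^{24})^{n/4}.
\]
Hence $n-j\le n/4$, and the third step succeeds by Lemma \ref{lemsimplex}.
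\end{proof}

\section{The recursive scheme}

The equation enters the scheme only through signs. A \emph{test} is an arbitrary map $\Oc:\Sy^n\to\{-,+\}$, to be thought of as the sign of a degenerate elliptic operator with frozen coefficients. Let $\gamma\ge0$, and let $x$ be an interior point of the domain of a continuous function $\phi$. We say that $\phi$ is \emph{$\gamma$-capped} at $x$, with slope $p$, if there is $X$ with $\Oc(X)=-$ such that
\[
\phi^x(h)\le p\cdot h+\tfrac12(X+\gamma I)h\cdot h\qquad\text{for all }h\text{ near }0.
\]
We say that $\phi$ is \emph{$\gamma$-supported} at $x$, with slope $p$, if there is $X$ with $\Oc(X)=+$ such that
\[
\phi^x(h)\ge p\cdot h+\tfrac12(X-\gamma I)h\cdot h\qquad\text{for all }h\text{ near }0.
\]
Both properties persist when $\gamma$ increases. A sufficiently strict subsolution is nowhere capped, and a sufficiently strict supersolution is nowhere supported. The recursion is organized around the following decision problem.

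\begin{Proposition}\label{decide}
Let $n\ge0$, $\eta$ small, $\Oc$ a test, and $\psi$ a $1$-Lipschitz function on $B_1\subset\R^n$. There is a procedure that selects a true statement among the following two.
\begin{itemize}
\item[$(D_-)$] Every continuous $\phi\le\psi$ on $B_1$ with $\phi(0)\ge\psi(0)-\eta$ is $60\eta$-capped at some $x$ with $|x|<1$ and $\phi(x)\ge\psi(x)-60\eta$.
\item[$(D_+)$] Every continuous $\chi\ge\psi$ on $B_1$ with $\chi(0)\le\psi(0)+\eta$ is $60\eta$-supported at some $x$ with $|x|<1$ and $\chi(x)\le\psi(x)+60\eta$.
\end{itemize}
Its worst-case cost satisfies $C_n(\eta)\le\eta^{-c_1n}$, for an absolute constant $c_1$.
\end{Proposition}

For $n=0$, the ball and $\Sy^0$ are single points, and one call to the test decides. So $C_0=1$. Let now $n\ge1$, and suppose that the procedure has been defined in all smaller dimensions. We write
\[
C_n^*(\eta)=\max_{0\le n'\le n/4}C_{n'}(63\eta).
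\]
We first show how to improve one function of a normalized pair, and then iterate this improvement.

\subsection{One improvement}

\begin{Lemma}\label{improve}
Let $(u,v)$ be a normalized pair in $\R^n$, $\Oc$ a test, and $63\eta$ small. At cost $\eta^{-O(n)}C_n^*(\eta)$ one can find a point $x_*\in B_1$ and a true statement among the following two.
\begin{itemize}
\item[$(I_-)$] Every continuous $\phi\le u$ on $B_2$ with $\phi(x_*)\ge u(x_*)-\eta^{163}$ is $10^5\eta$-capped at some interior point of $B_2$.
\item[$(I_+)$] Every continuous $\chi\ge v$ on $B_2$ with $\chi(x_*)\le v(x_*)+\eta^{163}$ is $10^5\eta$-supported at some interior point of $B_2$.
\end{itemize}
\end{Lemma}

\begin{proof}
\textbf{Step 1.} \emph{The reduced problem.} Apply Theorem \ref{cyl}. Let $r_1=r/3$ and $e=63\eta$, and define on $B_3$
\[
U_1(h)=r_1^{-2}\big(u^{\bar x}(r_1h)-r_1p\cdot h\big)-\tfrac12Qh\cdot h,\qquad
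U_2(h)=r_1^{-2}\big(v^{\bar y}(r_1h)-r_1p'\cdot h\big)-\tfrac12Qh\cdot h.
\]
Then $U_1(h)\le U_2(k)+e$ whenever $h-k\in E$. This remains true if the same vector of $E^\perp$ is added to $p$ and $p'$. We use this freedom to give $p$ the same $E^\perp$-component as the gradient at $\bar x$ of an active paraboloid of $u$. Since the form $Q$ vanishes on $E^\perp$, there is then $q\in E^\perp$ with
\[
-\tfrac12|y|^2\le U_1(y)\le U_2(y)+e\le q\cdot y+\tfrac12|y|^2+e,\qquad y\in E^\perp\cap B_3.
\]
Testing on unit vectors gives $|q|\le2$. For a net $\Nc$ of $E\cap B_1$ containing $0$, set
\[
\psi(y)=\max_{\zeta\in\Nc}U_1(\zeta+y),\qquad y\in E^\perp\cap B_2.
\]
The function $\psi+\frac12|y|^2$ is convex, because $Q(\zeta+y)\cdot(\zeta+y)$ is affine in $y$. It takes values in $[0,9]$, because $U_1(y)\le\psi(y)\le U_2(y)+e$. So $\psi$ is $10$-Lipschitz on $E^\perp\cap B_1$. As $U_1$ has a moderate Lipschitz constant, a net with $\eta^{-O(n)}$ points ensures that
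\begin{equation}\label{between}
U_1(\zeta+y)-e\le\psi(y)\le U_2(\zeta+y)+e,\qquad\zeta\in E\cap B_1,\quad y\in E^\perp\cap B_1.
\end{equation}
In particular $|\psi(0)|\le e$. On $E^\perp$ we define the test $\Oc'(Y)=\Oc(Q+10Y)$, where $Y$ is extended by zero on $E$. We run the procedure of Proposition \ref{decide} for $\psi/10$ and $\Oc'$, with parameter $e$. Each of its operations, including an evaluation of $\psi$ or of $\Oc'$, costs us $\eta^{-O(n)}$.

\textbf{Step 2.} \emph{Lifting the answer.} Suppose that the answer is $(D_-)$. We claim that $(I_-)$ holds with $x_*=\bar x$. Given $\phi$ as in $(I_-)$, let
\[
\Phi(h)=r_1^{-2}\big(\phi(\bar x+r_1h)-u(\bar x)-r_1p\cdot h\big)-\tfrac12Qh\cdot h,
\]
so that $\Phi\le U_1$ and $\Phi(0)\ge-9\eta\ge-e$. Define
\[
\tilde\phi(y)=\frac1{10}\max_{\zeta\in E\cap B_1}\big[\Phi(\zeta+y)-e-700e|\zeta|^2\big].
\]
By \eqref{between}, $\tilde\phi\le\psi/10$. Also $\tilde\phi(0)\ge-e/5\ge\psi(0)/10-e$. So $\tilde\phi$ is $60e$-capped, by some $Y$ with $\Oc'(Y)=-$, at a point $y$ where $10\tilde\phi(y)\ge\psi(y)-600e$.

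If $\zeta$ attains the maximum at $y$, then $10\tilde\phi(y)\le\psi(y)-700e|\zeta|^2$. Hence $|\zeta|<1$. The inequality $\Phi(\zeta'+y')\le e+700e|\zeta'|^2+10\tilde\phi(y')$ therefore holds in a full neighbourhood of $\zeta+y$, with equality at that point. It follows that $\phi$ is touched from above at $\bar x+r_1(\zeta+y)$ by a quadratic polynomial with Hessian $Q+10Y+1400eI$. Since $\Oc(Q+10Y)=-$ and $1400e\le10^5\eta$, the claim is proved.

If the answer is $(D_+)$, the same argument with the second inequality in \eqref{between} gives $(I_+)$, with $x_*=\bar y$.
\end{proof}

\subsection{Separation of subsolutions from supersolutions}

Let $\eta$ be small, and $\Omega\subset B_{1/\eta}$ a closed ball or box. Let $\overline\psi$ and $\underline\psi$ be functions on $\Omega$ whose absolute values and Lipschitz constants are at most $1/\eta$. We do not assume that they are ordered. For a continuous function on $\Omega$, the sup- and inf-convolutions are
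\[
\phi^\uparrow(x)=\max_{w\in\Omega}\Big[\phi(w)-\frac{|x-w|^2}{2\eta}\Big],\qquad
\phi^\downarrow(x)=\min_{w\in\Omega}\Big[\phi(w)+\frac{|x-w|^2}{2\eta}\Big],\qquad x\in\R^n.
\]
A triple $(x_0,y_0,p_0)\in\Omega\times\R\times\R^n$ is \emph{relevant} if $\underline\psi^\downarrow(x_0)\le y_0\le\overline\psi^\uparrow(x_0)$. Suppose that a test $\Oc_{x_0,y_0,p_0}$ is given for each relevant triple.

A continuous $\phi\le\overline\psi$ is a \emph{lower function} if, for each relevant triple and its test, $\phi^\uparrow$ is not $\eta$-capped at any point $x$ with any slope $p$ such that
\[
|x-x_0|\le\eta,\qquad|p-p_0|\le\eta,\qquad\phi^\uparrow(x)\ge y_0.
\]
\emph{Upper functions} $\chi\ge\underline\psi$ are defined in the same way, with $\chi^\downarrow$, ``$\eta$-supported'', and $\chi^\downarrow(x)\le y_0$.

\begin{Lemma}\label{separate}
At cost $\eta^{-O(n)}C_n^*(\eta^3)$ one can compute a function $u$, which is a maximum of $\eta^{-O(n)}$ paraboloids, such that on $\Omega$
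\[
\phi\le u+\eta\ \text{ for every lower function }\phi,\qquad u\le\chi+2\eta\ \text{ for every upper function }\chi.
\]
\end{Lemma}

\begin{proof}
Let $\kappa=\eta^{496}$, and let $w$ range over an $\eta^{500}$-net of $\Omega$. We keep numbers $u_w$ and $v_w$ with the following property: for all lower functions $\phi$ and all upper functions $\chi$,
\begin{equation}\label{invariant}
\phi\le u_w\quad\text{and}\quad\chi\ge v_w\qquad\text{on }\Omega\cap(w+B_{\eta^{500}}).
\end{equation}
Initially $u_w=\overline\psi(w)+\eta^{499}$ and $v_w=\underline\psi(w)-\eta^{499}$. The $u_w$ will only decrease and the $v_w$ only increase. Define $u$ and $v$ on $\R^n$ by \eqref{scheme}. If $x$ is within distance $1$ of $\Omega$, moving $w$ by $\eta^{500}$ inside $\Omega$ changes $|x-w|^2/(2\eta)$ by at most $\kappa/4$. So \eqref{invariant} implies, at such points,
\begin{equation}\label{bounds}
\phi^\uparrow\le u+\kappa/4,\qquad\chi^\downarrow\ge v-\kappa/4.
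\end{equation}

\textbf{Step 1.} \emph{The iteration.} Compute
\[
\max_{\R^n}(u-v)=\max_{w,w'}\Big[u_w-v_{w'}-\frac{|w-w'|^2}{4\eta}\Big].
\]
If this is at most $\eta$, we stop, and the conclusion follows from \eqref{bounds}. Otherwise, take a maximizing pair $(w,w')$, and set
\[
x_0=\frac{w+w'}2,\qquad y_0=\frac{u(x_0)+v(x_0)}2,\qquad p_0=\frac{w-w'}{2\eta}.
\]
Then $|p_0|\le\eta^{-2}$ and $v(x_0)+\eta/2\le y_0\le u(x_0)-\eta/2$. The triple is relevant, because $u\le\overline\psi^\uparrow+\eta^{499}$ and $v\ge\underline\psi^\downarrow-\eta^{499}$. The function $u-v$ is maximal at $x_0$, and both functions have there an active paraboloid with gradient $p_0$. Hence
\[
\hat u(h)=\eta^{-7}\big(u^{x_0}(\eta^4h)-\eta^4p_0\cdot h\big),\qquad\hat v(h)=\eta^{-7}\big(v^{x_0}(\eta^4h)-\eta^4p_0\cdot h\big)
\]
form a normalized pair. We apply Lemma \ref{improve} to it, with parameter $\eta^3$ and test $X\mapsto\Oc_{x_0,y_0,p_0}(X/\eta)$. Let $x_1=x_0+\eta^4x_*$. In case $(I_-)$, we lower by $\kappa/2$ a coefficient of $u$ that is active at $x_1$. In case $(I_+)$, we raise by $\kappa/2$ a coefficient of $v$ that is active at $x_1$. Then we repeat.

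\textbf{Step 2.} \emph{Property \eqref{invariant} is preserved.} By symmetry it suffices to treat $(I_-)$. Let $\phi$ be a lower function, and
\[
\hat\phi(h)=\eta^{-7}\big(\phi^\uparrow(x_0+\eta^4h)-\kappa/4-u(x_0)-\eta^4p_0\cdot h\big).
\]
By \eqref{bounds}, $\hat\phi\le\hat u$ on $B_5$. Suppose that $\hat\phi(x_*)\ge\hat u(x_*)-\eta^{489}$. The convex function $\hat\phi+\frac12|h|^2$ is then at most $25$ on $B_5$, and at least $-1$ at $x_*$. By reflection about $x_*$, it is at least $-27$ on $B_3$. So $\hat\phi$ is bounded by $32$ and $54$-Lipschitz on $B_2$.

By $(I_-)$, $\hat\phi$ is $10^5\eta^3$-capped inside $B_2$. Scaling back, $\phi^\uparrow$ is $10^5\eta^2$-capped for $\Oc_{x_0,y_0,p_0}$, at a point $x$ and with a slope $p$ that satisfy
\[
|x-x_0|\le2\eta^4,\qquad|p-p_0|\le54\eta^3,\qquad\phi^\uparrow(x)\ge u(x_0)-2\eta^2-32\eta^7\ge y_0.
\]
This is impossible for a lower function. Therefore $\phi^\uparrow(x_1)\le u(x_1)-3\kappa/4$. If the net point $w_1$ is active at $x_1$, and $w''\in\Omega$ is within $\eta^{500}$ of $w_1$, we conclude that
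\[
\phi(w'')\le\phi^\uparrow(x_1)+\frac{|x_1-w_1|^2}{2\eta}+\frac\kappa4\le u_{w_1}-\frac\kappa2.
\]

\textbf{Step 3.} \emph{Termination.} When $u_{w_1}$ is lowered, it satisfies
\[
u_{w_1}\ge u(x_1)\ge u(x_0)-\eta/2\ge v(x_0)\ge\min_wv_w\ge-2/\eta.
\]
Its initial value was at most $2/\eta$. So each $u_w$, and likewise each $v_w$, is changed at most $10/(\eta\kappa)$ times. There are $\eta^{-O(n)}$ iterations, and an evaluation of $\hat u$ or $\hat v$ costs $\eta^{-O(n)}$.
\end{proof}

\subsection{Cost of the recursion}

\begin{proof}[Proof of Proposition \ref{decide}]
We may assume that $\psi(0)=0$. Let $\beta(x)=\eta(4-24|x|^2)$. We apply Lemma \ref{separate} with $\Omega=B_1$, $\overline\psi=\psi+\beta$, $\underline\psi=\psi-\beta$, and the test $\Oc$ for every triple. We answer $(D_-)$ if $u(0)\le0$, and $(D_+)$ otherwise.

\textbf{Step 1.} \emph{The answer is correct.} The functions $\overline\psi$ and $\underline\psi$ are $2$-Lipschitz, so $\overline\psi^\uparrow\le\overline\psi+2\eta$ and $\underline\psi^\downarrow\ge\underline\psi-2\eta$ on $B_1$. A relevant triple thus satisfies $\beta(x_0)\ge-2\eta$, that is $|x_0|\le\frac12$. It also satisfies $y_0\ge\psi(x_0)-6\eta$.

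Let $\phi\le\psi$ be continuous, and not $60\eta$-capped at any interior point where $\phi\ge\psi-60\eta$. We show that $\phi+\beta$ is a lower function. Otherwise, for some relevant triple, $(\phi+\beta)^\uparrow$ is $\eta$-capped at a point $x$ with $|x-x_0|\le\eta$, where its value is at least $y_0\ge\psi(x)-7\eta$. If $w$ attains the maximum that defines $(\phi+\beta)^\uparrow(x)$, then
\[
0\ge\phi(w)-\psi(w)\ge\frac{|x-w|^2}{2\eta}-|x-w|-11\eta\ge-12\eta.
\]
So $|x-w|\le6\eta$ and $|w|<1$. For $h$ near $0$, the increment of $\phi+\beta$ from $w$ to $w+h$ is at most that of $(\phi+\beta)^\uparrow$ from $x$ to $x+h$. Hence $\phi$ is $49\eta$-capped at $w$, which is a contradiction.

If $u(0)\le0$, Lemma \ref{separate} now gives $\phi(0)\le-3\eta$ for every such $\phi$. This proves $(D_-)$. Symmetrically, if $\chi\ge\psi$ is not $60\eta$-supported at any interior point where $\chi\le\psi+60\eta$, then $\chi-\beta$ is an upper function. When $u(0)>0$ we get $\chi(0)\ge2\eta$, which proves $(D_+)$.

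\textbf{Step 2.} \emph{The cost.} By Lemma \ref{separate}, there is an absolute constant $c_0$ such that
\[
C_n(\eta)\le\eta^{-c_0n}\max_{n'\le n/4}C_{n'}(63\eta^3).
\]
The parameter $63\eta^3$ is small in every dimension $n'\le n$. Take $c_1=4c_0$. By induction on $n$,
\[
C_n(\eta)\le\eta^{-c_0n}\,\eta^{-3c_1n/4}=\eta^{-c_1n}.\qedhere
\]
\end{proof}

\begin{Remark}\label{remcost}
The cost in Lemma \ref{separate} is therefore $\eta^{-O(n)}$. The large exponents $81$ and $500$ only affect $c_0$, and are not compounded by the recursion. The reason is that the error in \eqref{sandwich} is of order $\eta r^2$, so that it becomes of order $\eta$ after rescaling, however small $r$ is.
\end{Remark}

\section{Approximation of the Isaacs equation and of jump-constrained BSDEs}

\subsection{Error estimate and cost}

We can now state the main result.

\begin{Theorem}\label{main}
Assume {\rm(H1)--(H2)}. There are an absolute constant $c$, a constant $C$ depending only on $L$ and $T$, and a deterministic algorithm with the following property. For every $d\ge1$ and $\eps\in(0,1)$, it uses at most $(Cd/\eps)^{cd}$ operations and evaluations of $H$ and $g$, and returns a function $\hat V$ such that
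\[
|\hat V(t,x)-V(t,x)|\le\eps(1+|x|^2),\qquad(t,x)\in[0,T]\times\R^d.
\]
The cost of evaluating $\hat V$ at a point obeys the same bound.
\end{Theorem}

When $A$ and $A'$ are finite, an evaluation of $H$ takes $O(|A||A'|d^3)$ operations and evaluations of the coefficients.

Before the proof, we record the consequence for the problem studied in \cite{KLP}. There $A'$ is a single point, $A\subset\R^q$, and the coefficients are also Lipschitz in $a$. The process $I$ is a pure jump process in $A$, driven by a Poisson random measure of finite intensity with full support, and $dX_t=b(X_t,I_t)dt+\sigma(X_t,I_t)dW_t$. The minimal solution $Y$ of the BSDE with nonpositive jumps, generator $f$ and terminal value $g(X_T)$ satisfies $Y_t=V(t,X_t)$, under the standing assumptions of \cite[Section 3]{KLP}; this representation is due to \cite{KP}. Theorem \ref{main} then gives at once:

\begin{Corollary}
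In this setting, for an arbitrary Lipschitz generator $f(x,a,y,z)$,
\[
\E\Big[\sup_{t\le T}|Y_t-\hat V(t,X_t)|^2\Big]\le\eps^2\,\E\Big[\big(1+\sup_{t\le T}|X_t|^2\big)^2\Big].
\]
\end{Corollary}

The error bound in \cite{KLP} requires bounded data, convexity in $y$ and independence of $z$. None of these is needed here.

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $\eps\le1/(C_0d)$, with $C_0=C_0(L,T)$ large, and to reach the error $C\eps(1+|x|^2)$ at cost $\eps^{-O(d)}$. The theorem then follows on replacing $\eps$ by $\eps/(CC_0d)$. Let $n=d+1$ and $\eta=\eps^N$, where $N$ is an absolute constant chosen large enough for the requirements below. In particular $\eta$ is small. We denote by $M$ any quantity bounded by $\eps^{-O(1)}$ with an exponent independent of $N$.

\textbf{Step 1.} \emph{A strict subsolution and a strict supersolution.} Write $\bx=(t,x)$ and $\bp=(p_t,p)$, and let $X$ be the spatial block of $\bX\in\Sy^n$. The function $\tilde V=e^{Lt}V$ is a viscosity solution of $G=0$ on $(-1,T)\times\R^d$, where
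\[
G(\bx,y,\bp,\bX)=p_t-Ly+e^{Lt}H\big(x,e^{-Lt}y,e^{-Lt}p,e^{-Lt}X\big).
\]
This is again an Isaacs operator, with the same $b$ and $\sigma$, and it is nonincreasing in $y$. Let $K=10L^2+1$, $t_-=\max(-t,0)$, and
\[
\beta(\bx)=\eps e^{K(T-t)}(1+|x|^2)+\eps^{-3}t_-^3,\qquad\phi=\tilde V-\beta,\qquad\chi=\tilde V+\beta.
\]
By (H1), uniformly in the actions,
\[
\partial_t\beta+\tfrac12\tr(\sigma\sigma^\top D_x^2\beta)+\big(|b|+L|\sigma|\big)|D_x\beta|\le-\eps.
\]
With the notation of \cite{CIL} for the closures of the semijets, it follows that, for $-1<t<T$,
\begin{equation}\label{strict}
G\big(\bx,\phi(\bx),\cdot,\cdot\big)\ge\eps\ \text{ on }\bar J^{2,+}\phi(\bx),\qquad
G\big(\bx,\chi(\bx),\cdot,\cdot\big)\le-\eps\ \text{ on }\bar J^{2,-}\chi(\bx).
\end{equation}

\textbf{Step 2.} \emph{The data of the scheme.} By \eqref{regV} and Young's inequality,
\[
|\tilde V-e^{Lt}g|\le\gamma(\bx):=\frac\eps2(1+|x|^2)+\eps^{-2}(T-t).
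\]
We apply Lemma \ref{separate} with
\[
\Omega=[-1,T]\times[-\eps^{-2},\eps^{-2}]^d,\qquad\overline\psi=e^{Lt}g+\gamma-\beta,\qquad\underline\psi=e^{Lt}g-\gamma+\beta.
\]
The test $\Oc_{\bx_0,y_0,\bp_0}(\bX)$ is $-$ if $G(\bx_0,y_0,\bp_0,\bX)\le0$, and $+$ otherwise.

We have $\phi\le\overline\psi$ and $\chi\ge\underline\psi$. On $\Omega\subset B_M$, the functions $\overline\psi$ and $\underline\psi$ are bounded by $M$ and $M$-Lipschitz, so they differ from their sup- and inf-convolutions by at most $M\eta$. A relevant triple therefore satisfies $|y_0|\le M$ and $(\beta-\gamma)(\bx_0)\le M\eta\le\eps/4$. With $\bx_0=(t_0,x_0)$, the last inequality implies
\[
\frac\eps4+\frac\eps2|x_0|^2+\eps^{-3}(t_0)_-^3\le\eps^{-2}(T-t_0).
\]
Hence $\bx_0$ is at distance at least $\eps^3/4$ from $\partial\Omega$.

\textbf{Step 3.} \emph{The function $\phi$ is a lower function.} Take a relevant triple. Suppose that a quadratic polynomial $\varphi$ with Hessian $\bX+\eta I$ touches $\phi^\uparrow$ from above at $\bx$, with slope $\bp$, and that
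\[
|\bx-\bx_0|\le\eta,\qquad|\bp-\bp_0|\le\eta,\qquad\phi^\uparrow(\bx)\ge y_0.
\]
We must show that $G(\bx_0,y_0,\bp_0,\bX)>0$. By Step 2, $\bx\in\Omega$. Let $\bw$ attain the maximum that defines $\phi^\uparrow(\bx)$, and let $w$ be its spatial part. Then $\phi(\bw)\ge y_0$ and $\bp=(\bw-\bx)/\eta$. By \eqref{regV},
\[
\frac{|\bw-\bx|^2}{2\eta}\le\phi(\bw)-\phi(\bx)\le M|\bw-\bx|^{1/2}.
\]
So $|\bw-\bx_0|\le M\eta^{2/3}$ and $|\bp|\le M\eta^{-1/3}$. In particular $\bw$ is interior to $\Omega$.

The function $\phi(\bw')-\varphi(\bx')-|\bw'-\bx'|^2/(2\eta)$ has a local maximum at $(\bw,\bx)$. The theorem on sums \cite[Theorem 3.2]{CIL} provides $(\bp,\bY)\in\bar J^{2,+}\phi(\bw)$ and $(\bp,\bY')\in\bar J^{2,-}\varphi(\bx)$ such that
\[
\bY h\cdot h-\bY'k\cdot k\le\frac3\eta|h-k|^2,\qquad h,k\in\R^n.
\]
Since $\varphi$ is quadratic, $\bY'\le\bX+\eta I$. We apply the inequality to the columns of $\sigma$, completed by a zero time component. For every pair of actions, this gives
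\[
\tr\big(\sigma\sigma^\top(w)Y\big)-\tr\big(\sigma\sigma^\top(x_0)X\big)\le\frac{3L^2}\eta|w-x_0|^2+\eta|\sigma(x_0)|^2\le M\eta^{1/3}.
\]
The lower order terms of $G$ at $(\bw,y_0,\bp)$ and at $(\bx_0,y_0,\bp_0)$ differ by at most
\[
M\big((1+|\bp|)|\bw-\bx_0|+|\bp-\bp_0|\big)\le M\eta^{1/3}.
\]
Using the monotonicity in $y$ and \eqref{strict}, we obtain
\[
G(\bx_0,y_0,\bp_0,\bX)\ge G(\bw,y_0,\bp,\bY)-M\eta^{1/3}\ge G\big(\bw,\phi(\bw),\bp,\bY\big)-M\eta^{1/3}\ge\frac\eps2.
\]
Thus $\phi$ is a lower function. The symmetric argument shows that $\chi$ is an upper function.

\textbf{Step 4.} \emph{Conclusion.} By Lemma \ref{separate} and Remark \ref{remcost}, we obtain at cost $\eta^{-O(n)}=\eps^{-O(d)}$ a function $u$ with $|u-\tilde V|\le\beta+2\eta$ on $\Omega$. We return $\hat V=e^{-Lt}u$ on $\Omega$, and $\hat V=0$ elsewhere. For $t\ge0$ we have $\beta+2\eta\le C\eps(1+|x|^2)$. Outside $\Omega$ we have $|x|\ge\eps^{-2}$, so that $|V|\le C(1+|x|)\le C\eps(1+|x|^2)$.
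\end{proof}

\begin{Remark}
Step 3 shows that the test needs to be correct only when $|G|\ge\eps/2$, so approximate values of $H$ are enough. Note also that the argument of $H$ ranges over a space of dimension about $d^2/2$. The scheme inspects far fewer points than a grid of that space would contain.
\end{Remark}

\subsection{Optimality of the exponent}

The exponent in Theorem \ref{main} must grow linearly with $d$, even for deterministic control problems and even for Monte Carlo methods. This follows from the classical argument of hiding a bump, see for instance \cite{CT}.

\begin{Proposition}
Take $T=1$, $A=B_1$, $b(x,a,a')=a$, $\sigma=0$, $f=0$, and $\eps\le1/6$. Consider a possibly randomized algorithm that makes at most $m$ evaluations of $g$. Suppose that it returns $V(0,0)$ within $\eps$ with probability at least $2/3$, for every $1$-Lipschitz $g$ with $|g|\le1$. Then $m\ge\frac13(6\eps)^{-d}$.
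\end{Proposition}

\begin{proof}
Here $V(0,0)=\max_{B_1}g$. A maximal $6\eps$-separated subset $\{x_1,\dots,x_N\}$ of $B_1$ has $N\ge(6\eps)^{-d}$ points. The functions $g_i=(3\eps-|x-x_i|)_+$ are positive on disjoint sets. When the algorithm runs on $g=0$, one of these sets, say the $i$-th, is sampled with probability at most $m/N$. Outside this event, the runs on $0$ and on $g_i$ give the same output. This output cannot be within $\eps$ of both $0$ and $3\eps$. Hence $m/N\ge1/3$.
\end{proof}

Combined with Theorem \ref{main}, this determines the complexity of \eqref{isaacs}. As $\eps\to0$, the least cost of computing the value within $\eps$ is $\eps^{-\Theta(d)}$, with absolute constants in the exponent, for degenerate nonconvex equations as well as for convex ones.

\begin{thebibliography}{99}

\bibitem{AK} B. Awerbuch and R. Kleinberg, Online linear optimization and adaptive routing, \emph{J. Comput. System Sci.} 74 (2008).

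\bibitem{BJ} G. Barles and E. R. Jakobsen, Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations, \emph{Math. Comp.} 76 (2007).

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).

\bibitem{BC} A. Basti and F. Camilli, Convergence of nonmonotone schemes to viscosity solutions via local comparison, arXiv:2611.29522.

\bibitem{BCJ} I. H. Biswas, I. Chowdhury and E. R. Jakobsen, On the rate of convergence for monotone numerical schemes for nonlocal Isaacs equations, \emph{SIAM J. Numer. Anal.} 57 (2019); arXiv:1709.07743.

\bibitem{BMZ} J. F. Bonnans, S. Maroso and H. Zidani, Error estimates for stochastic differential games: the adverse stopping case, \emph{IMA J. Numer. Anal.} 26 (2006).

\bibitem{BL} R. Buckdahn and J. Li, Stochastic differential games and viscosity solutions of Hamilton--Jacobi--Bellman--Isaacs equations, \emph{SIAM J. Control Optim.} 47 (2008); arXiv:math/0702131, Sections 4--6.

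\bibitem{CS} L. A. Caffarelli and P. E. Souganidis, A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs, \emph{Comm. Pure Appl. Math.} 61 (2008).

\bibitem{CT} C.-S. Chow and J. N. Tsitsiklis, The complexity of dynamic programming, \emph{J. Complexity} 5 (1989).

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{FS} W. H. Fleming and P. E. Souganidis, On the existence of value functions of two-player, zero-sum stochastic differential games, \emph{Indiana Univ. Math. J.} 38 (1989).

\bibitem{J04} E. R. Jakobsen, On error bounds for approximation schemes for non-convex degenerate elliptic equations, \emph{BIT} 44 (2004).

\bibitem{J06} E. R. Jakobsen, On error bounds for monotone approximation schemes for multi-dimensional Isaacs equations, \emph{Asymptotic Anal.} 49 (2006).

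\bibitem{JPR} E. R. Jakobsen, A. Picarelli and C. Reisinger, Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems, \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{Je} R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, \emph{Arch. Rational Mech. Anal.} 101 (1988).

\bibitem{KLP} I. Kharroubi, N. Langren\'e and H. Pham, Discrete time approximation of fully nonlinear HJB equations via BSDEs with nonpositive jumps, \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{KP} I. Kharroubi and H. Pham, Feynman--Kac representation for Hamilton--Jacobi--Bellman IPDE, \emph{Ann. Probab.} 43 (2015).

\bibitem{KS} R. V. Kohn and S. Serfaty, A deterministic-control-based approach to fully nonlinear parabolic and elliptic equations, \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{K00} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} 117 (2000).

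\bibitem{K15} N. V. Krylov, On the rate of convergence of finite-difference approximations for elliptic Isaacs equations in smooth domains, \emph{Comm. Partial Differential Equations} 40 (2015).

\bibitem{Tu} O. Turanova, Error estimates for approximations of nonlinear uniformly parabolic equations, \emph{NoDEA} 22 (2015).

\end{thebibliography}

\end{document}
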